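\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact law of the nonstationary pattern in unsynchronizable complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The synchronous clusters of a network of logistic maps are studied just outside the synchronizable region. Simulations have shown that a giant cluster keeps emitting and absorbing small ones, and later work has linked the escaping nodes to the unstable eigenvector. Here the probability law of this pattern is proved, for the full nonlinear dynamics on any strongly connected network with a simple real critical mode. Let $\Lambda$ be the transverse Lyapunov exponent and $v$ the normalized critical eigenvector. As $\Lambda\to0$, over observation times $\Lambda^{-1-\alpha}$ with small $\alpha>0$, nodes $i$ and $j$ lie on opposite sides of the turning point of the map with frequency $(\Lambda/\pi)|v_i-v_j|$. Every cluster is an interval in the ordering of the nodes by $v$, and successive emissions are asymptotically independent. The activity of a node is proportional to the distance of its component from the median of $v$. The sizes of the emitted clusters are distributed according to the gaps between the components, so they have no universal exponent.
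\end{abstract}

\maketitle

\section{Introduction}

The master stability function \cite{PC} tells us when a network loses synchronization, but not what it does afterwards. Wang, Zhan, Guan and Lai \cite{WZGL} explored this regime by simulating logistic maps on a scale-free network, grouping together the nodes that share a binary symbol sequence over a time window. Near the threshold they saw a giant cluster which irregularly emits small clusters with a broad size distribution. Further away it dissolves into a scattering-cluster state (see also \cite{EPJB}). They also found a few active nodes, which leave the giant cluster much more often than the rest. These nodes depend on the type of bifurcation but not on the coupling strength. None of the network measures tested could identify them, and the problem was left open.

Eigenvectors supply part of the answer. Restrepo, Ott and Hunt \cite{ROH} showed that desynchronization bursts take the shape of the unstable mode. Fu, Zhang, Zhan and Wang \cite{FZZW} proposed an eigenvector method for locating the unstable nodes and tested it on a variety of models. Persistent clusters have been related to symmetries \cite{PSHMR} and to the Laplacian spectrum \cite{Bayani}. Separately, the synchronization error of two coupled maps has been analyzed in \cite{KP,PG,CT}. To our knowledge, none of these works gives the probability of a pattern. Linear theory cannot do so, since the probability depends on the level at which the unstable mode saturates.

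Three questions therefore remain: 1) which patterns occur, and how often? 2) what fixes the cluster sizes? 3) how active is a given node? We answer them in the limit where the transverse Lyapunov exponent $\Lambda$ tends to zero. Order the nodes by the critical eigenvector, $v_1\le\dots\le v_N$, and let $n$ be the window length. We prove that: 1) the network only breaks between consecutive nodes $k$ and $k+1$, it does so with frequency $(\Lambda/\pi)(v_{k+1}-v_k)$, and successive breaks are independent; 2) the giant-cluster state occurs for $n\Lambda\ll1$, with cluster sizes fixed by these gaps, and the scattering-cluster state occurs for $n\Lambda\gg1$; 3) in the giant-cluster state, node $i$ is outside the giant cluster in a fraction $(n\Lambda/\pi)|v_i-\mathrm{median}(v)|$ of the windows. These formulas have no fitted parameter and hold at both bifurcation points.

Section II states the model and the main theorem. Section III rewrites the dynamics exactly and explains the constant $1/\pi$. Section IV controls the nonlinear dynamics over one block of time. The pattern laws are proved in Sec.~V and applied to the active nodes in Sec.~VI. Section VII discusses their scope.

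\section{Coupled map networks near the two bifurcation points}

The model is
\begin{equation}
x_i(t+1)=f(x_i(t))-\varepsilon\sum_{j=1}^N G_{ij}f(x_j(t)),\qquad f(x)=4x(1-x).
\label{model}
\end{equation}
The matrix $G$ is irreducible, with zero row sums and nonpositive off-diagonal entries. Links may be weighted and directed, and the degree-weighted coupling of \cite{WZGL} is included. Zero is a simple eigenvalue of $G$, with a positive left eigenvector $\nu$, $\sum_i\nu_i=1$. We write $\langle y\rangle=\sum_i\nu_iy_i$ and $|y|^2=\langle y^2\rangle$, where powers of vectors are taken componentwise.

A mode with eigenvalue $\lambda\ne0$ has transverse exponent $\ln|2(1-\varepsilon\lambda)|$. We assume that one mode is critical:
\begin{quote}
(H) At $\varepsilon=\varepsilon_c$, one real, algebraically simple eigenvalue $\lambda_c$ satisfies $|1-\varepsilon_c\lambda_c|=1/2$. All other nonzero eigenvalues satisfy $|1-\varepsilon_c\lambda|<1/2$.
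\end{quote}
For a real spectrum with $\lambda_N/\lambda_2<3$, (H) holds at the long-wave point $1/(2\lambda_2)$ if $\lambda_2$ is simple, and at the short-wave point $3/(2\lambda_N)$ if $\lambda_N$ is simple. All limits are taken with $G$ fixed and $\varepsilon\to\varepsilon_c$ from the unstable side, so that
\[
\Lambda=\ln|2(1-\varepsilon\lambda_c)|\to0^+ .
\]
Let $Gv=\lambda_cv$ with $|v|=1$. Number the nodes so that $v_1\le\dots\le v_N$, and put
\[
\delta_k=v_{k+1}-v_k,\qquad D=v_N-v_1 .
\]
Let $a(\cdot)$ be the linear functional given by the left eigenvector of $\lambda_c$, with $a(v)=1$. Then $a(\mathbf 1)=0$ and $\langle v\rangle=0$.

The network starts from a perturbed synchronous state $x_i(0)=x_*+\chi\xi_i$. Here $x_*$ is random with any fixed density on $(0,1)$, $\xi$ is any fixed vector with $a(\xi)\ne0$, and $\Lambda^b\le\chi\le\Lambda$ for a fixed $b\ge1$. There is no other randomness.

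As in \cite{WZGL}, the symbol of node $i$ is $0$ if $x_i<1/2$ and $1$ otherwise. A \emph{split} is a time at which the symbols are not all equal. It has \emph{type} $k$ if nodes $1,\dots,k$ carry one symbol and nodes $k+1,\dots,N$ carry the other.

\begin{theorem}\label{main}
Assume (H). There is $\alpha_0>0$, depending only on $G$, $\varepsilon_c$ and $b$, such that the following holds for fixed $\alpha\in(0,\alpha_0]$ and $T=\lceil\Lambda^{-1-\alpha}\rceil$.

(a) With probability tending to one, every split before time $T$ has a type $k$ with $\delta_k>0$.

(b) The sequence of these types can be coupled to an independent sequence with common law $\delta_k/D$ so that, with probability tending to one, all types before time $T$ agree.

(c) The number $S_k$ of splits of type $k$ before time $T$ satisfies $S_k/(\Lambda T)\to\delta_k/\pi$ in probability. Hence the fraction of time during which nodes $i$ and $j$ have different symbols is
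\begin{equation}
\phi_{ij}=\frac{\Lambda}{\pi}\bigl(|v_i-v_j|+o(1)\bigr),
\label{law}
\end{equation}
where $o(1)$ tends to zero in probability.
\end{theorem}

\section{Finite-time Lyapunov exponent and the transverse amplitude}

Put $y=1-2x$, so that Eq.~(\ref{model}) becomes $y'=(I-\varepsilon G)(2y^2-1)$. On the synchronous orbit, $y=\cos\theta$ turns the map into the tent map $\theta'=\pi-|\pi-2\theta|$ \cite{UvN}. The finite-time exponent of the critical mode over $t$ steps is then $\Lambda+t^{-1}\ln(\sin\theta_t/\sin\theta_0)$. Its fluctuations are thus a boundary term, a known peculiarity of this map \cite{Anteneodo,CT}. We remove that term by writing
\[
y=\cos\theta\,\mathbf 1+\sin\theta\;w,\qquad 0<\theta<\pi,\quad\langle w\rangle=0 .
\]
Let $M=2(I-\varepsilon G)$, $u=\cot\theta$ and $Q(w)=w^2-|w|^2\mathbf 1$.

\begin{lemma}
For $0<|w|<1$, Eq.~(\ref{model}) is the map $F:(\theta,w)\mapsto(\theta',w')$ given by
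\begin{equation}
\sin\frac{\theta'}2=\sin\theta\sqrt{1-|w|^2},\qquad
w'=\frac{M\left[uw+\frac12Q(w)\right]}{\sqrt{(u^2+|w|^2)(1-|w|^2)}} .
\label{exact}
\end{equation}
Node $i$ has symbol $1$ exactly when $u+w_i\le0$.
\end{lemma}

\emph{Proof.} The mean of $2y^2-1$ is $\cos\theta'=1-2\sin^2\theta\,(1-|w|^2)$. This gives the first formula, and also $\cos(\theta'/2)=\sin\theta\sqrt{u^2+|w|^2}$. The mean-free part is $\sin\theta'\,w'=2\sin^2\theta\,M[uw+\frac12Q(w)]$. Now divide by $\sin\theta'$. The last claim follows from $y_i=\sin\theta\,(u+w_i)$. \hfill$\square$

We have $Mv=\mu v$ with $\mu=\pm e^\Lambda$. If $w=Av$ and $s=u/A$, Eq.~(\ref{exact}) gives
\[
\ln\left|\frac{a(w')}{A}\right|=\Lambda+g(s)+O(A^2),\qquad
g(s)=\ln\frac{|s+\kappa|}{\sqrt{1+s^2}},\qquad\kappa=\tfrac12a(v^2).
\]
For uniform $\theta$, the variable $u$ has the Cauchy density $1/[\pi(1+u^2)]$. The Poisson formula gives $\E\ln|u-z|=\ln|\mathrm i-z|$ for $\mathrm{Im}\,z\le0$. Taking $z=-\kappa A$ and $z=-\mathrm i|A|$, we obtain
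\begin{equation}
\E\,g(u/A)=\tfrac12\ln(1+\kappa^2A^2)-\ln(1+|A|)=-|A|+O(A^2).
\label{cauchy}
\end{equation}
The network-dependent coefficient $\kappa$ has dropped out at first order.

This suggests the theorem. Growth at rate $\Lambda$ should balance the mean loss $|A|$, so $|A|$ should average to $\Lambda$. A split of type $k$ needs $v_k<-s<v_{k+1}$, which has probability about $|A|\delta_k/\pi$. This is not yet a proof, because each split changes the amplitude by a factor of order one, excites the other modes, and distorts the distribution of $\theta$. The next section controls these effects.

\section{Intermittency described by the transverse amplitude}

We follow curves of initial conditions and extract martingales from them, as in the method of standard pairs \cite{Dolgopyat,DL}. All estimates needed are proved here. Constants $C,c>0$ do not depend on $\Lambda$, which is assumed small.

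\subsection{A regularized map}

Write $w^\perp=w-a(w)v$. By (H) there is a norm on the mean-free vectors with
\[
\|w\|=|a(w)|+\|w^\perp\|,\qquad\|Mw^\perp\|\le\rho\|w^\perp\|,\qquad\rho<1,
\]
for all $\varepsilon$ near $\varepsilon_c$. Put $\zeta=\|w^\perp\|/|a(w)|$. We use the scales
\[
\eta=\Lambda^{1/64},\quad r=\eta^{63},\quad h=\eta^{56},\quad h_*=\eta^{40},\quad
B=\lceil\eta^{-12}\rceil,\quad m=\lceil\eta^{-1}\rceil,\quad\tau=B\Lambda .
\]
Up to factors tending to one,
\[
r/h=\eta^7,\quad r/h_*=\eta^{23},\quad Br=\tau\eta^{-1},\quad Bh=\tau\eta^{-8},\quad mh=\tau\eta^3,\quad(Bh_*)^2=\tau\eta^4 .
\]
A quantity is \emph{negligible} if it is smaller than every power of $\eta$, as $2^{-m}$ is. Let $H$ and $H_*$ be the intervals $|\theta-\pi/2|<h$ and $|\theta-\pi/2|<h_*$. Put $d=\max(|\theta-\pi/2|,h)$ and $\sigma=\mathrm{sgn}\cos\theta$.

Write $F(\theta,w)=(\pi-|\pi-2\theta|,\ \sigma Mw)+P$. By Eq.~(\ref{exact}), the two components of $P$ are
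\[
P_\theta=-\int_0^{|w|^2}\frac{|\tan\theta|\,dz}{\sqrt{(1-z)(1+z\tan^2\theta)}},\qquad
P_w=\frac{\sigma M\left[w+\frac12\tan\theta\,Q(w)\right]}{\sqrt{(1-|w|^2)(1+|w|^2\tan^2\theta)}}-\sigma Mw .
\]
Multiply $P$ by two smooth cutoffs with values in $[0,1]$. The first varies on the scale $h$, vanishes for $|\theta-\pi/2|\le h/2$, and equals one outside $H$. The second varies on the scale $r$, vanishes for $\|w\|\ge2r$, and equals one for $\|w\|\le r$. Call the product $\hat P$ and the resulting map $\hat F$. Thus $\hat F=F$ when $\theta\notin H$ and $\|w\|\le r$. On the support of the cutoffs $|\tan\theta|\le2/d$, so everywhere
\begin{equation}
\|\hat P\|\le\frac{Cr\|w\|}d,\qquad\|\partial_\theta\hat P\|\le\frac{Cr^2}{d^2},\qquad\|\partial_w\hat P\|\le\frac{Cr}d .
\label{P}
\end{equation}
Also $\hat P_\theta\le0$, with equality at $\theta=0,\pi/2,\pi$.

\begin{lemma}\label{reg}
Iterate $\hat F$ for $j\le B$ steps on a Lipschitz graph $w=\gamma(\theta)$ over $[0,\pi]$ with slope at most $\eta^{-3}$.

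(i) The interval $[0,\pi]$ divides into $2^j$ cylinders, one for each word $\sigma_0\dots\sigma_{j-1}$. Each is mapped monotonically onto a graph over $[0,\pi]$. The slopes satisfy $\psi_{t+1}\le\frac35\psi_t+C\eta^{14}$, and with $e_t=r^2/d_t^2+\psi_tr/d_t$,
\[
|d\theta_j/d\theta_0|=2^j\Bigl[1+O\Bigl(\sum_{t<j}e_t\Bigr)\Bigr]=2^j[1+O(\eta^2)].
\]

(ii) The set of $\theta_0\in[\pi-3h_*,\pi]$ with $\theta_j\in H_*$ has length at most $Ch_*^2$.

(iii) Put $a_t=a(w_t)$ and $\rho_1=(1+\rho)/2$. If $\zeta_t\le\eta^{-3}$, then
\[
a_{t+1}=\sigma_t\mu a_t\bigl[1+O((1+\zeta_t)r/d_t)\bigr],\qquad\zeta_{t+1}\le\rho_1\zeta_t+C\eta^7 .
\]
\end{lemma}

\emph{Proof.} (i) By Eq.~(\ref{P}), along a graph $|d\theta'/d\theta|=2+O(e_t)$ and $\|dw'/d\theta\|\le e^\Lambda\psi_t+Ce_t$. Their quotient gives the slope recursion. Each half of the graph covers $[0,\pi]$, since $0,\pi\mapsto0$ and $\pi/2\mapsto\pi$. Finally $\sum e_t\le CB\eta^{14}+C\eta^{-3}\eta^7=O(\eta^2)$.

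(ii) Since $\hat P_\theta\le0$, we have $\theta_j\le3\cdot2^jh_*$ for $j\ge1$. So the set is empty unless $2^{-j}\le Ch_*$. By (i), the interval meets at most $C2^jh_*+2$ cylinders, and each contributes a length at most $C2^{-j}h_*$.

(iii) The first bound in Eq.~(\ref{P}) gives the formula for $a_{t+1}$, and also $\|w^\perp_{t+1}\|\le\rho\|w_t^\perp\|+C\eta^7(1+\zeta_t)|a_t|$. Divide the second by the first. \hfill$\square$

A graph over a subinterval is always extended by constants, so that the lemma applies to it.

\subsection{One block of the nonlinear dynamics}

A \emph{standard curve} $(\gamma,A)$ is a graph over $[0,\pi]$ with slope at most $\eta^{13}$, together with a number $A\ne0$, such that $\|\gamma(\theta)-Av\|\le\eta^5|A|$ for all $\theta$. It is \emph{admissible} if $z=|A|/\Lambda$ satisfies $\Lambda^b\le z\le\eta^{-1/2}$. Its mean oscillation is
\[
\omega(\gamma,A)=\frac1\pi\int_0^\pi\bigl|\ln|a(\gamma(\theta))/A|\bigr|\,d\theta\le C\eta^5 .
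\]

\begin{lemma}\label{block}
Start the true map $F$ on an admissible standard curve, with $\theta_0$ uniform. There is a good set $\mathcal G\subset[0,\pi]$, divided into finitely many cells $Z$, each with a standard curve $(\gamma_Z,A_Z)$, such that:

(i) Orbits from $Z$ lie on $\gamma_Z$ at time $B$. They have at most one split before time $B$. Its occurrence, time and type $k$ are determined by $Z$, and $\delta_k>0$.

(ii) $\Prob(\mathcal G^c)+\sum_Z\Prob(Z)\,\|\mathrm{law}(\theta_B\mid Z)-\mathrm{uniform}\|_{TV}=O(\tau\eta)$.

(iii) $\Prob(\mathcal G\text{ and a split of type }k)=\tau z\delta_k/\pi+O(\tau\eta)$.

(iv) Let $\Delta=\ln|A_Z/A|$ on $Z$ and $\Delta=0$ off $\mathcal G$. Put $\mathcal E=\tau\eta^{1/2}+\omega(\gamma,A)$. Then $-C|\ln\eta|\le\Delta\le C$, and
\[
\E\Delta=\tau(1-z)+O(\mathcal E),\qquad
\E\bigl[\Delta^2e^{|\Delta|/2}\bigr]\le C(\tau z+\mathcal E),\qquad
\E[\omega(\gamma_Z,A_Z);\mathcal G]\le\tau\eta^{1/2}.
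\]
\end{lemma}

\emph{Proof. Step 1: the regularized orbit.} Hats denote the $\hat F$-orbit. Put $A_t=A\prod_{j<t}\mathrm{sgn}(\hat\sigma_j\mu)$ and $s_t=\cot\hat\theta_t/A_t$. By Lemma \ref{reg}(i), the slopes stay below $\eta^{13}$, and the joint density of the first $t$ signs and $\hat\theta_t$ is
\begin{equation}
2^{-t}\pi^{-1}[1+O(\eta^2)].
\label{dens}
\end{equation}
Consequently
\begin{equation}
\E\frac r{\hat d_t}+\E\frac1{1+|s_t|}\le Cr|\ln\eta|,\qquad\E\hat e_t\le\frac{Cr^2}h .
\label{means}
\end{equation}
Let $V$ count the visits of $\hat\theta_t$ to $H_*$ before time $B$. One step maps $H_*$ into $[\pi-3h_*,\pi]$. Equation (\ref{dens}) and Lemma \ref{reg}(ii) therefore give
\begin{equation}
\E\,V(V-1)\le C(Bh_*)^2=O(\tau\eta^4).
\label{pairs}
\end{equation}
As long as there has been at most one visit, $\sum r/\hat d_t\le B\eta^{23}+\eta^7=O(\eta^7)$. Lemma \ref{reg}(iii) then gives
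\begin{equation}
\hat w_t=A_t[v+O(\eta^5)],
\label{frozen}
\end{equation}
and in particular $\|\hat w_t\|\le r$.

Call $s$ \emph{exceptional} if it is within $\eta^2$ of $0$, $-\kappa$, or some $-v_i$. An exceptional $s_t$ forces $\hat\theta_t\in H$. A nonexceptional $s$ satisfies $|s+\kappa|\ge c\eta^2(1+|s|)$. So if Eq.~(\ref{frozen}) holds and $s_t$ is nonexceptional, Eq.~(\ref{exact}) shows that a step of $F$ gives
\begin{equation}
\ln\left|\frac{a_{t+1}}{a_t}\right|=\Lambda+g(s_t)+O\left(\frac{\eta^3}{1+|s_t|}+r^2\right).
\label{step}
\end{equation}

\emph{Step 2: passage through the turning point.} Say that $\theta_0$ has a \emph{hit} at time $t<B-2m$ if its first visit to $H_*$ occurs at $t$, lies in $H$, and has nonexceptional $s_t$. The \emph{spliced orbit} uses $F$ at a hit and $\hat F$ at all other times.

On a cylinder of depth $t$, each earlier angle is monotone and stays in one half of $[0,\pi]$. Having no earlier visit to $H_*$ is therefore an interval condition. So the points of the cylinder with a hit at $t$ form at most $N+3$ \emph{hit intervals}. On these, differentiation of Eq.~(\ref{exact}) along the graph gives
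\begin{equation}
\frac{d\theta'}{d\theta}=\frac{2u\sqrt{1-|w|^2}}{\sqrt{u^2+|w|^2}}+O(\eta^{13}),\qquad\left\|\frac{dw'}{d\theta}\right\|\le C .
\label{jac}
\end{equation}
The first expression has constant sign and modulus at least $c\eta^2$. Each hit interval is thus mapped by $F$ onto a graph of slope at most $C\eta^{-2}$, over a subinterval of $[\pi-3h_*,\pi]$. Equations (\ref{exact}) and (\ref{step}) also give
\begin{equation}
\|w_{t+1}\|\le C|A|,\qquad|a_{t+1}|\ge c\eta^2|A|,\qquad\zeta_{t+1}\le C\eta^{-2}.
\label{after}
\end{equation}

Call $\theta_0$ \emph{bad} in any of the following cases.
\begin{itemize}
\item $V\ge2$. By Eq.~(\ref{pairs}) this has probability $O(\tau\eta^4)$.
\item The $\hat F$-orbit enters $H$ in the last $2m$ steps, or has an exceptional $s_t$. By Eq.~(\ref{dens}) this has probability $O(mh+Br\eta^2)=O(\tau\eta)$.
\item The spliced orbit returns to $H_*$ after a hit and before time $B$. By Eqs.~(\ref{dens}), (\ref{jac}) and Lemma \ref{reg}(ii), this has probability $O(\eta^{-2}B^2h_*^2)=O(\tau\eta^2)$.
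\end{itemize}
If $\theta_0$ is not bad, its $\hat F$-orbit enters $H$ only at a hit. After a hit, Eq.~(\ref{after}) and Lemma \ref{reg}(iii) bound the remaining change of $\ln|a|$ by
\begin{equation}
B\Lambda+C\sum_t(1+\zeta_t)r/h_*=O(\eta^{11}),
\label{rest}
\end{equation}
and $\|w\|\le(1+\zeta)|a|$ stays below $r$. Indeed, each step multiplies $\|w\|$ by at most $e^\Lambda+Cr/h_*$. Hence the spliced orbit of a point that is not bad is its true orbit.

\emph{Step 3: the cells.} We select intervals that the spliced map sends monotonically onto graphs over $[0,\pi]$. They are of two kinds. The first are the depth-$B$ cylinders of $\hat F$ containing no point with a hit. For the second, take the image under $F$ of a hit interval, divide it into cylinders for the remaining $B-t-1\ge2m$ steps, and pull back those that are complete.

Only pieces adjacent to the ends of hit intervals are left over. Their total probability is at most $CB\eta^{-2}2^{-2m}$, which is negligible. Let the cells $Z$ be the nonempty sets of points in the selected intervals that are not bad, and let $\mathcal G$ be their union. Then $\Prob(\mathcal G^c)=O(\tau\eta)$.

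Fix a point of $Z$. At time $B-m$ it has $|a_{B-m}|\ge c\eta^2\Lambda^{b+1}$. It also has $\zeta_{B-m}\le C\eta^7$, because at least $m$ steps have passed since the start and since any hit. Over the selected interval containing $Z$, the angle $\theta_{B-m}$ varies by $O(2^{-m})$, so $w_{B-m}$ varies negligibly. By Lemma \ref{reg}(iii), the last $m$ steps keep $\zeta\le C\eta^7$ and change $\ln|a|$ by $O(m\eta^7)=O(\eta^6)$. By Lemma \ref{reg}(i), the final slope is below $\eta^{13}$. So the final graph $\gamma_Z$ is standard, with $|A_Z|$ equal to $|a_{B-m}|$ at the chosen point and the sign carried forward by the last $m$ steps.

\emph{Step 4: uniformity.} On each selected interval, the Jacobian $|d\theta_B/d\theta_0|$ is a constant times $1+O(U)$. Here $U=\sum e_t$ over the $\hat F$-steps, plus $\eta^{11}$ if there is a hit. The extra term comes from Eq.~(\ref{jac}), whose main term varies negligibly on the interval and whose relative error is $O(\eta^{13}/\eta^2)$. Since $U=O(\eta^2)$ everywhere, the sum in (ii) is at most $C\,\E[U;\mathcal G]+C\,\Prob(\mathcal G^c)$.

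Points without a hit contribute $O(Br^2/h)=O(\tau\eta^6)$, by Eq.~(\ref{means}). At good points with a hit, all other steps have $d_t\ge h_*$, so $U=O(\eta^{11})$. A hit has probability $O(Bh)$, so these points contribute $O(\tau\eta^3)$. This proves (ii).

\emph{Step 5: the splits.} A good orbit cannot split outside $H$, since there $|u|\ge h\gg\|w\|$. At a hit,
\[
u+w_i=A_t[s_t+v_i+O(\eta^5)],\qquad|s_t+v_i|\ge\eta^2 .
\]
So a split occurs exactly when $v_k<-s_t<v_{k+1}$ for some $k$, and its type is then $k$. This condition is constant on a hit interval, which proves (i).

By Eq.~(\ref{dens}), the expected number of $t<B$ with $v_k<-s_t<v_{k+1}$ is $B|A|\delta_k/\pi+O(\tau\eta)$. Off $\mathcal G$ this number is at most $V$, and
\begin{equation}
\E[V;\mathcal G^c]\le\Prob(\mathcal G^c)+\E\,V(V-1)=O(\tau\eta).
\label{Vbad}
\end{equation}
This proves (iii).

\emph{Step 6: the amplitude.} On $\mathcal G$ write $\Delta=X+Y$, with $X=\ln|a_{B-m}/a_0|$. Up to a negligible term, $Y=\ln|a_0/A|$. So $|Y|\le C\eta^5$ and $\E[|Y|;\mathcal G]\le C\mathcal E$.

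Let $\tilde g$ equal $g$ at nonexceptional points and zero otherwise, and put $\Sigma=\sum_{t<B-m}\tilde g(s_t)$. We have $|\tilde g|\le C|\ln\eta|$ everywhere, and $|\tilde g(s_t)|\le Cr/h_*$ when $\hat\theta_t\notin H_*$. Use Eq.~(\ref{step}) up to and including a hit, and Eq.~(\ref{rest}) after it. On $\mathcal G$ this gives
\[
|X-(B-m)\Lambda-\Sigma|\le C\sum_{t<B}\left(\frac{\eta^3}{1+|s_t|}+r^2\right)+C\eta^{11}\mathbf 1_{\rm hit}.
\]
By Eq.~(\ref{means}), the right side has mean $O(\tau\eta)$. Also $|\Sigma|\le CV|\ln\eta|+C\eta^{11}$, so Eq.~(\ref{Vbad}) gives $\E[|\Sigma|;\mathcal G^c]=O(\tau\eta|\ln\eta|)$.

Under the Cauchy law, $|g(u/A)|$ has mean $O(r|\ln\eta|)$, of which the exceptional set contributes $O(\eta^2r|\ln\eta|)$. Equations (\ref{cauchy}) and (\ref{dens}) therefore give
\[
\E\,\tilde g(s_t)=-|A|+O(\Lambda\eta|\ln\eta|).
\]
Summing over $t$ proves the formula for $\E\Delta$.

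Next write $X=g(s_t)\mathbf 1_{\rm hit}+X'$, where $t$ is the time of the hit. Lemma \ref{reg}(iii) and Eqs.~(\ref{means}), (\ref{step}) and (\ref{rest}) give $|X'|\le C\eta^3$ and $\E[|X'|;\mathcal G]\le CBr|\ln\eta|$. The pointwise bounds on $\Delta$ follow, since $g$ is bounded above. Moreover, on $\mathcal G$,
\[
\Delta^2e^{|\Delta|/2}\le C\bigl(g^2e^{|g|/2}\mathbf 1_{\rm hit}+X'^2+Y^2\bigr).
\]
The first term has mean at most $CB|A|\int g^2e^{|g|/2}ds$. The integral is finite, because $g=O(1/|s|)$ at infinity and $g$ has only a logarithmic singularity. The other two terms have mean $O(\mathcal E)$.

Finally, by (ii), $\E[\omega(\gamma_Z,A_Z);\mathcal G]$ differs by $O(\tau\eta)$ from the mean of $\bigl|\ln|a_B/a_{B-m}|\bigr|$ on $\mathcal G$. That mean is at most $Cmr|\ln\eta|+CBh\,\eta^{11}=O(\tau\eta)$. \hfill$\square$

\section{Pattern evolution in complex networks}

\subsection{The sequence of splits}

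We now prove Theorem \ref{main}.

\emph{Reduction to a Markov chain.} At an arbitrarily small cost in total variation, we may assume that $x_*$ has a continuous density with compact support in $(0,1)$. The initial states then lie on the graph
\[
w=-2\chi(\xi-\langle\xi\rangle\mathbf 1)/\sin\theta,
\]
which has slope $O(\Lambda)$, bounded $\zeta$, and $c\chi\le|a(w)|\le C\chi$.

Apply $2m$ steps of $\hat F$. The amplitude changes by a factor $1+O(\eta^6)$, and $H$ is entered with probability $O(mh)$. So with probability tending to one these are true steps without a split. As in Step 3, each cylinder ends on a standard curve. The initial density and the Jacobian are asymptotically constant on cylinders. Hence the law at time $2m$ is within $o(1)$ of a mixture of uniform laws on standard curves with $c\Lambda^{b-1}\le z\le C$.

From this mixture define a Markov chain. On the current curve choose $\theta$ uniformly, apply Lemma \ref{block}, record the split if there is one, and move to $(\gamma_Z,A_Z)$. Stop if $\theta\notin\mathcal G$ or if the new curve is not admissible. Run $J=\lceil T/B\rceil$ blocks, so that $J\tau\sim\Lambda T\sim\Lambda^{-\alpha}$.

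A deterministic map does not increase total variation distance, and making $\theta$ uniform again after a block costs $O(\tau\eta)$. By induction, the true orbit and the chain can be coupled so that their split records agree until the chain stops, except with probability $o(1)+O(\Lambda T\eta)$.

Write $z_j$, $\ell_j=\ln z_j$, $\Delta_j$ and $\mathcal E_j$ for the quantities in block $j$, and $\E_j$ for expectation given the past. All sums below run over blocks begun before the chain stops. By Lemma \ref{block}(iv),
\begin{equation}
\mathcal E_j\le C\eta^5,\qquad\E_j\mathcal E_{j+1}\le2\tau\eta^{1/2}.
\label{err}
\end{equation}

\emph{The chain does not stop.} For $0<q\le1/2$ we have $e^{\pm q\Delta}-1\le\pm q\Delta+q^2\Delta^2e^{|\Delta|/2}$. Choose $q$ with $64bq\le1/4$ and $Cq\le1/2$, where $C$ is the second-moment constant in Lemma \ref{block}(iv). Then $z^{\pm q}\le\eta^{-1/4}$ on admissible curves, and
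\begin{align}
\E_j[z_{j+1}^q-z_j^q]&\le q\tau z_j^q(1-z_j/2)+C\eta^{-1/4}\mathcal E_j,\label{up}\\
\E_j[z_{j+1}^{-q}-z_j^{-q}]&\le q\tau z_j^{-q}(3z_j/2-1)+C\eta^{-1/4}\mathcal E_j.\label{down}
\end{align}
The right side of Eq.~(\ref{up}), and the sum of the two right sides, are at most $C\tau+C\eta^{-1/4}\mathcal E_j$. Sum over $j$, use Eq.~(\ref{err}), and apply Markov's inequality to the stopped chain. The probabilities of leaving the admissible range upwards and downwards are at most
\[
C\Lambda T\eta^{q/2}\qquad\text{and}\qquad C\bigl(\Lambda^{-(b-1)q}+\Lambda T\bigr)\Lambda^{bq}.
\]
Take $\alpha_0=q/200$. Then both bounds tend to zero, and so does $\Lambda T\eta$. With Lemma \ref{block}(i), this proves part (a).

Lemma \ref{block}(iv) and the identity $\ell(1-z)=-|\ell|\,|1-z|$ also give
\[
\E_j[\ell_{j+1}^2-\ell_j^2]\le\tau(C-|\ell_j|)+C|\ln\eta|\,\mathcal E_j .
\]
Summing this and Eq.~(\ref{up}), and using $\ell_0^2\le C|\ln\eta|^2\ll\Lambda T$, we obtain
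\begin{equation}
\E\sum_{j<J}\tau\bigl(z_j^{1+q}+|\ell_j|\bigr)\le C\Lambda T .
\label{tight}
\end{equation}

\emph{Independence.} By Lemma \ref{block}(iii), the record of block $j$ can be coupled to an ideal record which has type $k$ with probability exactly $\tau z_j\delta_k/\pi$. They differ with probability $O(\tau\eta)$. Given the past, and given that an ideal split occurs, its type has law $\delta_k/D$ whatever the value of $z_j$. The ideal types, continued by fresh samples after the last block, are therefore independent with this law. The total probability of a mismatch is $O(\Lambda T\eta)\to0$. This proves part (b).

\emph{Frequencies.} Consider the variable
\[
\mathbf 1\{\text{split of type }k\text{ in block }j\}+\frac{\delta_k}\pi(\Delta_j-\tau).
\]
By Lemma \ref{block}(iii) and (iv), the unknown amplitude $z_j$ cancels from its conditional mean, which is $O(\mathcal E_j)$. Its conditional second moment is at most $C(\tau z_j+\mathcal E_j)$. Let $S_k(j_1,j_2)$ count the splits of type $k$ in blocks $j_1\le j<j_2$. Summing, and using the orthogonality of martingale increments, we find that if the chain has not stopped,
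\begin{equation}
S_k(j_1,j_2)=\frac{\delta_k}\pi\bigl[(j_2-j_1)\tau+\ell_{j_1}-\ell_{j_2}\bigr]+\mathcal R,
\label{balance}
\end{equation}
where
\[
\E|\mathcal R|\le C\Bigl[\E\sum_{j_1\le j<j_2}(\tau z_j+\mathcal E_j)\Bigr]^{1/2}+C\,\E\sum_{j_1\le j<j_2}\mathcal E_j .
\]
Take $j_1=0$ and $j_2=J$. The $\ell$ terms are $O(|\ln\eta|)$. By Eqs.~(\ref{err}) and (\ref{tight}), $\E|\mathcal R|=o(\Lambda T)$. The $O(1)$ blocks extending past time $T$ contain $O(1)$ splits. Hence $S_k/(\Lambda T)\to\delta_k/\pi$. Nodes $i<j$ are separated by the types $i,\dots,j-1$, and summing over these gives Eq.~(\ref{law}). \hfill$\square$

\subsection{Pattern evolution of the giant-cluster state}

Divide the observation time into $\lfloor T/n\rfloor$ consecutive windows of length $n$. Two nodes belong to the same cluster in a window if their symbols agree throughout it. This is the temporal phase synchronization of \cite{WZGL}.

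By Theorem \ref{main}(a), with probability tending to one and for all $n\le T$ at once, \emph{every cluster is an interval of the ordering $1,\dots,N$}. The boundaries between clusters are the types of the splits in the window. At most $2^{N-1}$ of all the partitions of the nodes can therefore appear.

\begin{theorem}\label{giant}
In the setting of Theorem \ref{main}, let $n\Lambda\to0$. The fraction of windows with the pattern $\{1,\dots,k\},\{k+1,\dots,N\}$ is $n\Lambda(\delta_k/\pi+o(1))$. The fraction with three or more clusters is $o(n\Lambda)$. Both statements hold in probability.
\end{theorem}

\emph{Proof.} By Theorem \ref{main}(c), it suffices to show that only $o(\Lambda T)$ splits are followed by another within $n$ steps. Put $n'=\lceil n/B\rceil+1$, so that $n'\tau\to0$, and fix a large $L$.

By Eq.~(\ref{tight}), the expected number of splits in blocks with $z_j>L$ is at most $(CL^{-q}+o(1))\Lambda T$. After a split with $z_j\le L$ we have $z_{j+1}\le CL$. By Eqs.~(\ref{err}) and (\ref{up}), the conditional probability that $z$ exceeds $L^2$ in the next $n'$ blocks is at most $CL^{-q}+o(1)$. The probability of a further split in those blocks before this happens is at most $Cn'\tau L^2=o(1)$. The expected number of splits in question is thus at most $(CL^{-q}+o(1))\Lambda T$. Let $L\to\infty$. \hfill$\square$

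The mean number of clusters is therefore $1+n\Lambda(D/\pi+o(1))$. The size $L$ of an emitted cluster has the limiting distribution
\begin{equation}
P(L)=\frac{\delta_L+\delta_{N-L}}D\quad(1\le L<N/2),
\label{size}
\end{equation}
with $P(N/2)=\delta_{N/2}/D$ for even $N$.

For example, an eigenvector whose $L$th most extreme components scale as $\ln(N/L)$ gives $P(L)\propto1/L$. This is near the exponent of $1.1$ to $1.2$ measured in \cite{WZGL}. No exponent is universal, however. Take any $v$ with $\sum v_i=0$ and $\sum v_i^2=N$, and for small $\beta>0$ put
\[
G=I-N^{-1}(\mathbf 1\mathbf 1^{\mathsf T}+\beta vv^{\mathsf T}).
\]
This is a weighted undirected network with eigenvalues $0$, $1-\beta$ and $1$. It satisfies (H) at $\varepsilon_c=1/[2(1-\beta)]$, with critical eigenvector $v$. The ratios $\delta_k/D$ are arbitrary, so every distribution on $1\le L\le N/2$ arises from some network.

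\subsection{Pattern evolution of the scattering-cluster state}

\begin{theorem}
In the setting of Theorem \ref{main}, let $n\Lambda\to\infty$ with $n\le T$. The fraction of windows whose clusters are exactly the level sets of $v$ tends to one in probability.
\end{theorem}

\emph{Proof.} Fix $k$ with $\delta_k>0$ and a large $L$. Apply Eq.~(\ref{balance}) with $j_2=j_1+\lceil L/\tau\rceil$, and average over $j_1$. By Eqs.~(\ref{err}) and (\ref{tight}), the $\ell$ terms have mean modulus at most $C$, and $\mathcal R$ has mean modulus at most $C\sqrt L+o(1)$. The main term is at least $\delta_kL/\pi$. So the expected fraction of $j_1$ with $S_k(j_1,j_2)=0$ is at most $C/\sqrt L+o(1)$.

A window with no split of type $k$ contains $(1-o(1))n/B$ such values of $j_1$. The expected fraction of these windows is therefore also at most $C/\sqrt L+o(1)$. Let $L\to\infty$ and use Theorem \ref{main}(a). \hfill$\square$

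The passage from the giant-cluster state to the scattering-cluster state is thus governed by $n\Lambda$. It does not require a second unstable mode.

\section{Characterizing the active nodes}

Let $i_0=\lceil N/2\rceil$ be the median node. An interval containing more than half of the nodes contains $i_0$, so we identify the giant cluster with the cluster of $i_0$. Let $p_i$ be the fraction of windows in which node $i$ belongs to it.

\begin{corollary}
With probability tending to one, for every $n\le T$, the sequence $p_i$ is nondecreasing for $i\le i_0$ and nonincreasing for $i\ge i_0$. If $n\Lambda\to0$, then
\begin{equation}
\frac{1-p_i}{n\Lambda}\to\frac{|v_i-v_{i_0}|}\pi\qquad\text{in probability.}
\label{active}
\end{equation}
\end{corollary}

\emph{Proof.} The first claim holds because clusters are intervals. For the second, sum Theorem \ref{giant} over the types that separate $i$ from $i_0$. \hfill$\square$

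Equation (\ref{active}) accounts for both observations of \cite{WZGL} on active nodes. The coupling strength enters only through the common factor $\Lambda$, so it does not change the ranking. The two bifurcations select the eigenvectors of $\lambda_2$ and $\lambda_N$, which in general have their extremes at different nodes. Summing over $i$ shows that the mean number of nodes outside the giant cluster is $(n\Lambda/\pi)(\sum_i|v_i-v_{i_0}|+o(1))$.

The median cannot be omitted. Consider a star with $N\ge3$ nodes and the coupling of \cite{WZGL}. Its eigenvalues are $0$, $1$ and $2$, and (H) holds at $\varepsilon_c=3/4$. The critical eigenvector is $+1$ on the hub and $-1$ on the leaves, so the moduli $|v_i|$ do not distinguish any node. Equation (\ref{active}) shows that the hub is the only active node, with $1-p_{\rm hub}\sim2n\Lambda/\pi$.

The law can also be inverted. The frequencies $\phi_{ij}$ determine the components of $v$ up to an overall sign, shift and scale. Since $\sum_{ij}\nu_i\nu_j(v_i-v_j)^2=2$, they also obey the sum rule
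\[
\sum_{i,j}\nu_i\nu_j\phi_{ij}^2=\frac{2\Lambda^2}{\pi^2}(1+o(1)).
\]
Given the weights $\nu$, the transverse Lyapunov exponent can thus be read from binary data.

\section{Discussions and conclusion}

The idea that the unstable eigenvector selects the escaping nodes belongs to Refs.~\cite{ROH,FZZW}. The idea that transverse growth is limited by passages near the turning point comes from the theory of two coupled maps \cite{KP,PG}, and a mean error linear in the distance from threshold was seen numerically in \cite{WZGL,CT}. What is added here is the law of the pattern on a general network, with its constant and a proof for the nonlinear system. It also revises two conclusions of \cite{WZGL}. Near the threshold and over the times considered, the network does not visit all patterns, but only interval patterns. Nonstationarity does not require an asymmetric topology either, as the star shows.

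The results have definite limits. They are asymptotic as $\Lambda\to0$ at fixed $N$, and the exponents in the proof are far from optimal. We make no claim about their accuracy at a given coupling. The observation time $\Lambda^{-1-\alpha}$ contains a diverging number of splits, but it is not infinite, and large bursts at later times are not excluded. For $n$ of order $1/\Lambda$ we obtain the interval structure and the law of the splits, but not the probability of each pattern. Degenerate or complex critical modes are not covered. The proof uses the conjugacy of $4x(1-x)$ to the tent map, and it says nothing about the laminar-length exponent.

In summary, just outside the synchronizable region the network is cut repeatedly along its critical eigenvector, at independent and uniformly distributed levels. The balance between transverse growth and the losses at the turning point fixes the rate of these cuts at $\Lambda/\pi$ per unit length of the eigenvector. The cluster sizes and the node activities follow from this rate.

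\begin{thebibliography}{99}
\bibitem{PC} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{WZGL} X. Wang, M. Zhan, S. Guan, and C. H. Lai, \emph{Nonstationary pattern in unsynchronizable complex networks}, arXiv:0704.0892 (2007).
\bibitem{EPJB} \emph{Pattern evolution in non-synchronizable scale-free networks}, Eur. Phys. J. B (2010), doi:10.1140/epjb/e2010-00158-6.
\bibitem{ROH} J. G. Restrepo, E. Ott, and B. R. Hunt, Phys. Rev. E \textbf{69}, 066215 (2004).
\bibitem{FZZW} C. Fu, H. Zhang, M. Zhan, and X. Wang, Phys. Rev. E \textbf{85}, 066208 (2012).
\bibitem{PSHMR} L. M. Pecora, F. Sorrentino, A. M. Hagerstrom, T. E. Murphy, and R. Roy, Nat. Commun. \textbf{5}, 4079 (2014).
\bibitem{Bayani} A. Bayani \emph{et al.}, \emph{The transition to synchronization of networked systems}, arXiv:2303.08668 (2023).
\bibitem{KP} S. P. Kuznetsov and A. S. Pikovsky, Radiophys. Quantum Electron. \textbf{32}, 41 (1989).
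\bibitem{PG} A. S. Pikovsky and P. Grassberger, J. Phys. A \textbf{24}, 4587 (1991).
\bibitem{CT} M. Cencini and A. Torcini, Physica D \textbf{208}, 191 (2005).
\bibitem{UvN} S. M. Ulam and J. von Neumann, Bull. Am. Math. Soc. \textbf{53}, 1120 (1947).
\bibitem{Anteneodo} C. Anteneodo, Phys. Rev. E \textbf{69}, 016207 (2004).
\bibitem{Dolgopyat} D. Dolgopyat, Mosc. Math. J. \textbf{5}, 537 (2005).
\bibitem{DL} J. De Simoi and C. Liverani, \emph{The martingale approach after Varadhan and Dolgopyat}, Proc. Sympos. Pure Math. \textbf{89}, 311 (2015).
\end{thebibliography}

\end{document}
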